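# Onset of instability of a Bose-Einstein condensate in an optical lattice: an exact analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** By splitting a Bogoliubov mode into a periodic and an antiperiodic part, we determine where a repulsive condensate moving through a 1D lattice becomes dynamically unstable, at any lattice depth and interaction strength. We prove that a Bloch wave which is energetically stable against period doubling is dynamically stable against all longitudinal and transverse modes. The inner half of the Brillouin zone is therefore always stable. For single-well lattices, including the sinusoidal one, the converse holds except possibly at isolated quasimomenta. The threshold then obeys the sharp bounds $\frac12<k_c/k_L<\frac12\sqrt{1+16C}$, where $k_L$ is the zone edge and $C<3/16$ is the nonlinear parameter. We also derive the gain in a slowly accelerated lattice and compare our results with experiment.

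## 1. Introduction

A condensate flowing through an optical lattice can lose its phase coherence through the exponential growth of small perturbations. Cristiani *et al.* [1] observed this by accelerating a lattice. At accelerations of $0.5\,\mathrm{m\,s^{-2}}$ and below, the interference pattern washed out and broadened radially. The visibility began to fall at a quasimomentum of $0.6$–$0.7\,k_L$, and just below $0.8\,k_L$ in a 1D simulation. Later experiments measured the threshold at fixed lattice velocity [2].

The threshold is known in closed form for tight-binding lattices [3] and for vanishingly weak ones [4]. In between, Wu and Niu [4] found numerically that the first unstable mode always doubles the period. Machholm *et al.* [5] found numerically that the onset coincides with the appearance of period-doubled states. The same mode comes first in the Kronig-Penney model [6] and in 3D calculations [7]. Accelerated lattices have been analysed in the tight-binding model [8].

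Rigorous results are scarcer. Those in [9, 10] concern real, current-free solutions, and Bronski and Rapti [10] point out that their method uses a symmetry which a moving condensate lacks. Energy minimization does not settle the matter either, since the condensate usually acquires negative-energy (Landau) modes before it becomes dynamically unstable.

In this paper we prove the period-doubling rule for the continuum Gross-Pitaevskii equation. To our knowledge it has not been proved before. It reduces the stability problem, for all modes at once, to the sign of one eigenvalue of a scalar equation. From this we obtain sharp bounds on the threshold that hold at every lattice depth.

Section 2 sets up the problem, and section 3 contains the results and their proofs. We compare them with measurements and earlier calculations in section 4 and discuss their limits in section 5.

## 2. Theoretical setup and procedure

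We use units $\hbar=2m=d=1$, where $d$ is the lattice constant, so that $k_L=\pi$ and $E_{rec}=\pi^2$. The condensate obeys

$$i\Psi_t=-\nabla^2\Psi+V(x)\Psi+g|\Psi|^2\Psi,\qquad g>0,$$

where $V$ is continuously differentiable with period 1. The unperturbed state is transversely uniform and has mean density $n$. The nonlinear parameter of [1] is $C=\pi na_s/k_L^2$, with $a_s$ the scattering length, so $gn=8\pi^2C$. Integrals run over one cell unless stated otherwise.

**Bloch waves.** For $|k|<\pi$, the lowest-band Bloch wave is $\psi=e^{ikx}\phi_k$. Here $\phi_k$ is periodic, $\rho=|\phi_k|^2$ has integral $n$, and $\phi_k$ is the ground state, with eigenvalue $\mu$, of

$$H_k=P^2+V+g\rho,\qquad P=-i\partial_x+k .$$

By Floquet theory [11], such a ground state is simple and has no zeros, and the phase $\theta$ of $\psi$ advances by $k$ per cell. For $0<k<\pi$, the quantity $j=\rho\theta'$ is therefore a positive constant. We take $\theta(0)=0$.

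This wave exists by Schauder's theorem. Indeed, the map sending a continuous $\rho\ge0$ with integral $n$ to the ground-state density of $H_k$ is continuous. Its range is precompact, because the ground-state energy is at most $k^2+\int V+gn$.

It is also unique. Let $E_k[\phi]=\int(|P\phi|^2+V|\phi|^2+\frac g2|\phi|^4)$. Every periodic $\phi$ with $\int|\phi|^2=n$ satisfies

$$E_k[\phi]-E_k[\phi_k]=\int\bar\phi\,(H_k-\mu)\phi+\frac g2\int(|\phi|^2-\rho)^2 .\tag{1}$$

Thus $\phi_k$ is the only minimizer up to a phase, and it is nondegenerate. By the implicit function theorem it depends analytically on $k$ and continuously on $V$.

**Perturbations.** Write $\Psi=e^{-i\mu t}\psi\,(1+\alpha+i\beta)$ and linearize in $z=(\alpha,\beta)$. We expand $z$ in complex modes with transverse wave number $p$ and with $z(x+1)=e^{iq}z(x)$. They obey

$$z_t=J(M+p^2)z,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M=\begin{pmatrix}L+2g\rho&2j\rho^{-1}\partial_x\\-2j\rho^{-1}\partial_x&L\end{pmatrix},\tag{2}$$

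where $L=-\rho^{-1}\partial_x\rho\,\partial_x$. The operator $M$ is self-adjoint for the norm $\|z\|^2=\int\rho|z|^2$. Equation (2) conserves the energy $Q_p$ and the Bogoliubov norm $N$:

$$Q_p[z]=\int\left[\rho|z'|^2+4j\,\mathrm{Re}(\bar\alpha\beta')+2g\rho^2|\alpha|^2+p^2\rho|z|^2\right],\qquad N[z]=\int\rho\,\mathrm{Im}(\bar\alpha\beta).$$

We call the Bloch wave *stable* if $J(M+p^2)$ has only imaginary eigenvalues for all $q$ and $p$.

Two values of $q$ are special. For real periodic $z$, put $f=\phi_k(\alpha+i\beta)$. Then

$$Q_0[z]=\int\bar f(H_k-\mu)f+2g\int\rho^2\alpha^2\ \ge0,\tag{3}$$

with equality only for $z=(0,\text{const})$.

Antiperiodic perturbations, $q=\pi$, double the period. We denote the eigenvalues of $M$ on them by $\lambda_1\le\lambda_2\le\dots$. For $0<k<\pi$ we can use $\theta$ as the coordinate, which gives

$$Q_0[z]=j\int_0^k\left[|\alpha_\theta|^2+(W-4)|\alpha|^2+|\beta_\theta+2\alpha|^2\right]d\theta,\qquad W=\frac{2g\rho^3}{j^2}.\tag{4}$$

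Here $W/4$ is the inverse square of the local Mach number. Let $\sigma_1\le\sigma_2\le\dots$ be the eigenvalues of the scalar operator

$$S=-\partial_\theta^2+W-4,\qquad \alpha(\theta+k)=-\alpha(\theta).$$

Since $\partial_\theta$ is invertible on antiperiodic functions, $\beta_\theta+2\alpha$ can be varied independently of $\alpha$. By (4), $M$ and $S$ then have the same numbers of negative and of zero eigenvalues. Hence **$\lambda_i$ and $\sigma_i$ have the same sign**. Since $W>0$, we also have

$$k^2\sigma_1>\pi^2-4k^2.\tag{5}$$

## 3. Results: threshold, transverse modes and gain

We begin with a lattice of arbitrary shape.

**Theorem 1.** *Let $0<k<\pi$.*

*(a) No mode with $p^2\ge-\lambda_1$ is unstable, whatever its $q$. In particular, the Bloch wave is stable whenever $\sigma_1\ge0$, and so for all $k\le\pi/2$.*

*(b) If $\lambda_1<-p^2<\lambda_2$, there is a mode with $q=\pi$ that grows at a real rate*

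$$\gamma\ \ge\ \sqrt{-(\lambda_1+p^2)(\lambda_2+p^2)} .$$

*Proof.* (a) Suppose $J(M+p^2)z=\gamma z$ with $\mathrm{Re}\,\gamma\ne0$. Along the solution $e^{\gamma t}z$, both $Q_p$ and $N$ are conserved and also proportional to $e^{2t\,\mathrm{Re}\,\gamma}$. Hence $Q_p[z]=N[z]=0$.

Because $N[z]=0$, the continuous function $\mathrm{Im}(\bar\alpha\beta)$ vanishes at some point $x_0$. There $z$ is a phase factor times a real vector $\xi$. Multiplying $z$ by a constant phase, we can arrange that

$$z(x_0)=e^{-iq/2}\xi,\qquad z(x_0+1)=e^{iq/2}\xi .$$

On $[x_0,x_0+1]$, write $z=u+iv$ with $u$ and $v$ real. The end values of $u$ are equal and those of $v$ are opposite. So $u$ extends to a periodic $H^1$ function and $v$ to an antiperiodic one. As $Q_p$ has real coefficients,

$$Q_p[z]=Q_p[u]+Q_p[v].\tag{6}$$

The form $Q_p$ is nonnegative on periodic functions by (3), and on antiperiodic functions because $\lambda_1+p^2\ge0$. Both terms in (6) must therefore vanish. Thus $u$ and $v$ minimize $Q_p$ in their classes and are annihilated by $M+p^2$. It follows that $\gamma z=0$ inside the cell, so $z=0$. The last assertion follows from (5).

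(b) We use a case of the Hamiltonian-Krein index theorem [12]. It states that if $A=M+p^2$ is invertible with exactly one negative eigenvalue, then $JA$ has exactly two eigenvalues off the imaginary axis. At $q=\pi$, where the problem is real, these are real, algebraically simple and of the form $\pm\gamma$.

Put $A_1=-(\lambda_1+p^2)$ and $A_2=\lambda_2+p^2$, and let $e$ be the normalized lowest eigenvector of $A$. The growing mode has $Q_p=0$, so it can be scaled to $z=e+y$ with $y\perp e$ and $\langle y,Ay\rangle=A_1$. Then $\|Ay\|^2\ge A_1A_2$ and $\|y\|^2\le A_1/A_2$. Therefore

$$\gamma^2=\frac{\|Az\|^2}{\|z\|^2}\ge\frac{A_1^2+A_1A_2}{1+A_1/A_2}=A_1A_2.\qquad\blacksquare$$

We call the lattice *single-well* if $V$ is even, nonconstant, and nondecreasing on $[0,\frac12]$. The optical lattice $V=sE_{rec}\sin^2\pi x$ is an example. Define

$$k_c=\inf\{k\in(0,\pi):\sigma_1(k)<0\},$$

with $k_c=\pi$ if this set is empty.

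**Theorem 2.** *Let the lattice be single-well.*

*(a) If $k_c<\pi$, the Bloch wave is stable for $0<k\le k_c$. On an interval just above $k_c$ one has $\sigma_1<0<\sigma_2$, and the longitudinal period-doubling mode ($q=\pi$, $p=0$) is unstable.*

*(b) Apart from a possible set of $k$ with no accumulation point in $(0,\pi)$, the wave is unstable if and only if $\sigma_1<0$. The transverse energies $p^2$ of its unstable modes then have supremum exactly $-\lambda_1$.*

*(c) For all $0<k<\pi$ one has $k^2\sigma_1<\pi^2(1+16C)-4k^2$. Hence, for $C<3/16$,*

$$\boxed{\ \frac12<\frac{k_c}{k_L}<\frac12\sqrt{1+16C}\ }\tag{7}$$

*Both bounds are sharp at each such $C$. For the optical lattice, the upper one is approached as $s\to0$ and the lower one as $s\to\infty$.*

*Proof. Step 1: the density is monotone.* By uniqueness, $\rho$ is even. The amplitude $r=\sqrt\rho$ satisfies

$$-r''/r+j^2/\rho^2+V+g\rho=\mu,$$

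so $\rho$ is not constant. Differentiating this equation and setting $y=r'/r$ gives

$$-y_{\theta\theta}+(W-4)y=-\rho^2V'/j^2\le0\qquad(0<\theta<k/2),$$

with $y=0$ at both ends. The lowest Dirichlet eigenvalue on this interval exceeds $(2\pi/k)^2-4>0$. Multiplying by $\max(y,0)$ and integrating shows that $y\le0$. So $\rho$ and $W$ are nonincreasing on the half cell.

*Step 2: $\lambda_1$ and $\lambda_2$ never vanish together.* The reflection $(\alpha(x),\beta(x))\mapsto(\alpha(-x),-\beta(-x))$ commutes with $M$. It splits the antiperiodic functions into two sectors, with $\alpha$ even or odd. The sign correspondence between $M$ and $S$ holds in each sector.

For $S$ on $[0,k/2]$, the sectors have Neumann-Dirichlet and Dirichlet-Neumann boundary conditions. In each, the second eigenvalue exceeds $(3\pi/k)^2-4>0$. So only the lowest eigenvalues $\lambda_e,\lambda_o$ of $M$ in the two sectors can be nonpositive. Near any $k$ where one of them is nonpositive, it is simple in its sector and hence analytic in $k$.

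Suppose $\lambda_e=\lambda_o=0$, and let $f,h>0$ be the corresponding ground states of $S$ on $(0,k/2)$. Then

$$\partial_\theta\left[f_\theta h_\theta-(W-4)fh\right]=-W_\theta fh .$$

The bracket vanishes at both ends, whereas the right side has a positive integral by Step 1. This is a contradiction. (The first gap of single-well Hill operators was studied earlier in [13].)

*Step 3: parts (a) and (b).* By Step 2, $\lambda_1$ is analytic near each of its zeros. The set of accumulation points of these zeros is therefore both open and closed in $(0,\pi)$. It misses $(0,\pi/2]$ by (5), so it is empty. Hence $\lambda_1<0<\lambda_2$ just above $k_c$, and Theorem 1 gives (a).

Theorem 1 also gives (b), except where $\lambda_e=\lambda_o<0$. Suppose such points accumulate at $k_0\in(0,\pi)$. By Step 2 the common value at $k_0$ is negative. By analyticity, $\lambda_e=\lambda_o$ throughout the maximal interval around $k_0$ on which both are negative. The left end of this interval lies above $\pi/2$, and both eigenvalues vanish there. This contradicts Step 2.

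*Step 4: the upper bound.* Put $\tau=2\theta/k$, and let $\langle\cdot\rangle$ denote the average over $0\le\tau\le1$. The trial function $\sin(\pi\theta/k)$ gives

$$k^2\sigma_1\le\pi^2-4k^2+\frac{2gk^2}{j^2}\left\langle\rho^3(1-\cos\pi\tau)\right\rangle.\tag{8}$$

Since $dx=\rho\,d\theta/j$, we have $\langle\rho\rangle=j/k$ and $\langle\rho^2\rangle=nj/k$. As $2gn=16\pi^2C$, it suffices to prove

$$\left\langle\rho^3(1-\cos\pi\tau)\right\rangle<\langle\rho\rangle\langle\rho^2\rangle.\tag{9}$$

For $0<\tau\le\frac12$ we have $\sin\pi\tau>\pi\tau-(\pi\tau)^3/6>\pi\tau(1-\tau)$. By symmetry, $\sin\pi\tau>\pi\tau(1-\tau)$ on all of $(0,1)$. Therefore

$$F(\tau)\equiv\int_0^\tau(1-\cos\pi\tau')\,d\tau'<\tau^2\qquad(0<\tau<1),$$

with equality at the ends. By Step 1, the sets $\{\rho>h_1\}$ and $\{\rho^2>h_2\}$ are intervals starting at $\tau=0$. Call their lengths $\tau_1(h_1)$ and $\tau_2(h_2)$. Integrating over the levels $h_1,h_2>0$ gives

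$$\left\langle\rho^3(1-\cos\pi\tau)\right\rangle=\iint F(\min(\tau_1,\tau_2))\,dh_1dh_2<\iint\tau_1\tau_2\,dh_1dh_2=\langle\rho\rangle\langle\rho^2\rangle .$$

The inequality is strict because $\rho$ is continuous and not constant. This proves (9), and (7) follows with (5).

*Step 5: sharpness.* As $s\to0$, $\rho\to n$ and $j\to nk$, locally uniformly in $k$. Then $k^2\sigma_1\to\pi^2+2gn-4k^2$, so $k_c$ tends to the upper bound.

For the other limit, monotonicity gives $\theta(x)=j\int_0^x\rho^{-1}\le jx/\rho(x)$ on the half cell. Using $\sin^2(\pi\theta/k)\le\pi\theta/k$, the last term of (8) is at most $8\pi g\int_0^{1/2}x\rho\,dx$. Comparing $E_k[\phi_k]$ with the energy of a state supported in $|x|<\delta$ shows that $\int\rho\sin^2\pi x\le n\pi^2\delta^2+O(1/s)$ for each $\delta>0$, uniformly in $k$. The last term of (8) therefore vanishes as $s\to\infty$, and $k_c\to\pi/2$. $\blacksquare$

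We now give the lattice an acceleration $a$. In its rest frame $\Psi=e^{ikx}\phi$, where

$$i\phi_t=(P^2+V+g|\phi|^2)\phi,\qquad k=\epsilon t,\qquad \epsilon=\pi^2mad/E_{rec}.$$

The condensate starts in $\phi_0$, and the sweep ends at $k_f<\pi$. We linearize the 3D equation about this exact time-dependent solution and fix a mode $(q,p)\ne(0,0)$ with $|q|\le\pi$. Its *gain* $G$ is the largest factor by which the $H^1$ norm of an initial perturbation can grow during the sweep.

**Theorem 3.** *(a) For any lattice, if $\sigma_1>0$ on $(0,k_f]$, then $G$ stays bounded as $\epsilon\to0$. This holds in particular for $k_f\le\pi/2$.*

*(b) For a single-well lattice, take $q=\pi$ and $p=0$. If $k_f>k_c$ and $\sigma_1<0<\sigma_2$ on $(k_c,k_f)$, then*

$$\lim_{\epsilon\to0}\epsilon\ln G=\int_{k_c}^{k_f}\gamma\,dk\ \ge\int_{k_c}^{k_f}\sqrt{-\lambda_1\lambda_2}\,dk>0.\tag{10}$$

*Since $G$ is nondecreasing in $k_f$, every sweep past $k_c$ has a gain exponentially large in $1/a$.*

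*Proof. Step 1: the condensate follows the band.* This is an adiabatic estimate of a familiar kind (compare [14]). Write $(f,h)=\mathrm{Re}\int\bar fh$ and $\chi=\partial_k\phi_k$. Set $\phi=e^{i\vartheta(t)}(\phi_k+\eta)$ with $(\phi_k,i\eta)=0$. As long as $\nu=\|\eta\|_{H^1}$ is small,

$$i\eta_t=\mathcal M\eta+(\dot\vartheta+\mu)(\phi_k+\eta)-i\epsilon\chi+O(\nu^2),\qquad \mathcal M\eta=(H_k-\mu)\eta+2g\phi_k\mathrm{Re}(\bar\phi_k\eta).$$

Pairing with $\phi_k$ gives $\dot\vartheta+\mu=O(\nu+\epsilon)$. Normalization gives $(\phi_k,\chi)=0$ and $(\phi_k,\eta)=O(\nu^2)$. Differentiating the stationary equation gives $\mathcal M\chi=(\partial_k\mu)\phi_k-2P\phi_k$. Pairing with $\chi$ therefore yields

$$\frac{d}{dt}(\chi,i\eta)=-2(P\phi_k,\eta)+O(\nu^2+\epsilon\nu).$$

The excess energy $D=E_k[\phi]-E_k[\phi_k]$ is comparable to $\nu^2$ by (1). It obeys $\dot D=4\epsilon(P\phi_k,\eta)+O(\epsilon\nu^2)$. For a large constant $K$, the combination

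$$\tilde D=D+2\epsilon(\chi,i\eta)+K\epsilon^2$$

is thus comparable to $\nu^2+\epsilon^2$ and has derivative $O(\epsilon\tilde D)$. Gronwall's inequality gives $\nu=O(\epsilon)$ throughout the sweep.

A perturbation $e^{i\vartheta}\phi_k(\alpha+i\beta)$ consequently obeys (2) with $k=\epsilon t$, up to an operator of norm $O(\epsilon)$ on $H^1$. So $Q_p$ and $N$ change at a rate $O(\epsilon)\|z\|_{H^1}^2$.

*Step 2: the stable region.* Fix $k$ with $\lambda_1>0$, which includes $k=0$. The splitting (6) applies to every $z$ with $N[z]=0$. It shows that $Q_p[z]>0$ for every such $z\neq0$, because equality would force $z$ to be constant and $(q,p)=(0,0)$. By compactness, there is a $\delta>0$ such that $R=Q_p-\delta\|\cdot\|^2$ is nonnegative wherever $N=0$.

We now use the classical argument of Finsler and Krein. Given $z_\pm$ with $N[z_\pm]=\pm1$, choose a phase factor $c$ with $N[z_+\pm cz_-]=0$. Adding the two inequalities $R[z_+\pm cz_-]\ge0$ gives $R[z_+]+R[z_-]\ge0$. With $\omega=\inf_{N=1}R$, it follows that

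$$Q_p[z]-\omega N[z]\ge\delta\|z\|^2\qquad\text{for all }z .$$

This form is then equivalent to $\|z\|_{H^1}^2$, and it remains so for nearby $k$ with the same $\omega$. By Step 1 it changes by a bounded factor in a time $O(1/\epsilon)$. Covering $[0,k_f]$ by finitely many such neighbourhoods proves (a).

*Step 3: the unstable region.* The interval $[0,k_c]$ contains finitely many zeros of $\lambda_1$. Remove neighbourhoods of these zeros and of $k_f$, of total length $\ell$. For large $K$, the form $Q_0+K\|z\|^2$ has a bounded logarithmic time derivative. The removed pieces therefore change the norm by at most $e^{O(\ell)/\epsilon}$, in either direction of time. The other pieces below $k_c$ contribute bounded factors by Step 2.

On the remaining piece above $k_c$, the eigenvalues $\pm\gamma$ are simple, with eigenvectors $e_\pm$ that are smooth in $k$. Write $z=c_+e_++c_-e_-+w$, with $w$ in the complementary spectral subspace. That subspace is $Q_0$-orthogonal to $e_\pm$. The form $Q_0$ is nondegenerate and vanishes on each of $e_\pm$, so their plane contains its one negative direction. Hence $Q_0[w]$ is equivalent to $\|w\|_{H^1}^2$.

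With $X=|c_+|^2$ and $Y=|c_-|^2+Q_0[w]$, we obtain

$$\dot X=2\gamma X+O(\epsilon)(X+Y),\qquad \dot Y\le O(\epsilon)(X+Y).$$

So no solution grows by more than a constant times $\exp(\epsilon^{-1}\int\gamma\,dk)$. For small $\epsilon$ the cone $Y\le X$ is invariant, so the solution that enters this piece as $e_+$ attains that growth up to a constant. Letting $\epsilon\to0$ and then $\ell\to0$ gives the limit in (10). The inequality in (10) is Theorem 1(b). $\blacksquare$

## 4. Comparison with experiment and earlier calculations

The two ends of (7) are the known tight-binding [3] and weak-lattice [4] thresholds. Theorem 2 shows that they enclose the threshold at every depth. Theorem 1 shows that no transverse mode becomes unstable before the longitudinal period-doubling mode, in line with the numerical results for a cylindrical condensate [7].

For the value $C=0.008$ of [1], Eq. (7) gives

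$$0.5<k_c/k_L<0.532,$$

with no need to know the lattice depth. The unstable region thus covers more than 46% of the zone, whereas the estimate in [1] assumed about a tenth. The drop in visibility at $0.6$–$0.8\,k_L$ comes after the threshold, as expected if perturbations need time to grow. By Theorem 2(b), transverse modes are amplified already at the linear stage. They can therefore contribute to the observed radial broadening before any solitons form.

Equation (10) also suggests a scale for the acceleration. This paragraph is a leading-order estimate and is not part of the theorems. To first order in $g$, near the threshold,

$$\lambda_{1,2}\approx-2v_g(k-\bar k)\mp\Gamma,\qquad \Gamma=\frac gn\left|\int\psi^4\right|,$$

where $\bar k=\pi/2+O(g)$, and $\psi$ and the group velocity $v_g$ are those of the linear band at $k=\pi/2$. Across the unstable window, $\int\gamma\,dk\approx\pi\Gamma^2/4v_g$, which scales as $C^2$. At depth $2E_{rec}$, the plane waves with momenta $(\frac12,-\frac32,\frac52)k_L$ have relative amplitudes of about $(1,\,0.234,\,0.081)$. These give $\Gamma\approx0.88\,gn$ and $v_g\approx2.6$. For the lattice of [1], $\epsilon\approx0.22\,a/(\mathrm{m\,s^{-2}})$. The exponent then reaches 1 at $a\approx0.4\,\mathrm{m\,s^{-2}}$, close to the observed crossover at $0.5\,\mathrm{m\,s^{-2}}$.

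## 5. Discussion and outlook

Period doubling comes first for a simple reason. An unstable mode has zero Bogoliubov norm, and the energy of any such mode is the sum of a periodic and an antiperiodic energy. The argument does not depend on the cubic form of the interaction. Theorem 1 holds, with the same proof, for a lowest-band wave of any local nonlinearity $U(\rho)$ with $U'>0$, on replacing $g$ by $U'(\rho)$ in (2)–(4). This includes the effective 1D equation used for radially confined condensates in [7].

The analysis has several limits. It concerns linear stability in mean-field theory, for $|k|<k_L$ and without a trap. It gives the gain of a mode, while the visibility also depends on the initial noise and on saturation. We have not excluded the isolated exceptions in Theorem 2(b), or further sign changes of $\sigma_1$ inside the window (7). Where $\sigma_2<0$, our proof of instability uses transverse modes, so it does not cover a strictly 1D gas there.

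A natural next step is the full equation with a radial trap. There the cut at $x_0$ becomes a whole cross-section, and the splitting (6) needs a replacement.

## References

1. M. Cristiani, O. Morsch, N. Malossi, M. Jona-Lasinio, M. Anderlini, E. Courtade and E. Arimondo, Opt. Express **12**, 4 (2004); cond-mat/0311160.
2. L. Fallani *et al.*, Phys. Rev. Lett. **93**, 140406 (2004); L. De Sarlo *et al.*, Phys. Rev. A **72**, 013603 (2005).
3. Yu. S. Kivshar and M. Peyrard, Phys. Rev. A **46**, 3198 (1992); A. Smerzi, A. Trombettoni, P. G. Kevrekidis and A. R. Bishop, Phys. Rev. Lett. **89**, 170402 (2002).
4. B. Wu and Q. Niu, Phys. Rev. A **64**, 061603(R) (2001); New J. Phys. **5**, 104 (2003).
5. M. Machholm, C. J. Pethick and H. Smith, Phys. Rev. A **67**, 053613 (2003); M. Machholm, A. Nicolin, C. J. Pethick and H. Smith, Phys. Rev. A **69**, 043604 (2004).
6. I. Danshita and S. Tsuchiya, Phys. Rev. A **75**, 033612 (2007).
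7. M. Modugno, C. Tozzo and F. Dalfovo, Phys. Rev. A **70**, 043625 (2004).
8. Y. Zheng, M. Koštrun and J. Javanainen, Phys. Rev. Lett. **93**, 230401 (2004); A. R. Kolovsky, H. J. Korsch and E.-M. Graefe, Phys. Rev. A **80**, 023617 (2009).
9. J. C. Bronski, L. D. Carr, B. Deconinck, J. N. Kutz and K. Promislow, Phys. Rev. E **63**, 036612 (2001).
10. J. C. Bronski and Z. Rapti, cond-mat/0504304 and nlin/0504052 (2005).
11. M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).
12. T. Kapitula, P. G. Kevrekidis and B. Sandstede, Physica D **195**, 263 (2004); T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, 2013), ch. 7.
13. M.-J. Huang, Proc. Amer. Math. Soc. **125**, 775 (1997).
14. C. Fermanian-Kammerer and A. Joye, Nonlinearity **33**, 4715 (2020).
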